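\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fo}{\mathfrak{o}}
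\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Strong Maximum Principle, Weak Harnack Inequality and Continuity for
Quasi-linear Backward Stochastic Partial Differential Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Qiu and Tang proved global and local $L^\infty$ bounds for quasi-linear backward
stochastic partial differential equations (BSPDEs) with measurable coefficients.
Under their assumptions, we add to the global bound a H\"older rate at the
parabolic boundary, and we prove a strong maximum principle. We then strengthen
the local bound to a weak Harnack inequality and a spatial modulus of continuity,
uniform in time and in the sample point. The leading coefficient remains merely
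measurable. The only extra assumption is that the coefficient $\sigma$ of the
martingale integrand is square Dini continuous in space, up to a divergence-free
field. If $\sigma$ is H\"older continuous, so is the solution. The square Dini
condition is sharp: for every modulus that violates it, there is a linear equation
in one dimension with a bounded solution which, at a given time, is discontinuous
at every point. In particular, the De Giorgi--Nash theorem is false for BSPDEs with
general measurable coefficients.
\end{abstract}

AMS Subject Classification: 60H15; 35R60; 35B50; 35B65

Keywords: Backward stochastic partial differential equation, strong maximum
principle, weak Harnack inequality, H\"older continuity, square Dini condition

\section{Introduction}

Let $\cO\subset\bR^n$ be a bounded connected Lipschitz domain, let
$Q:=[0,T]\times\cO$, and let $W$ be an $m$-dimensional Brownian motion. This paper
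is about the pointwise behavior of weak solutions $(u,v)$ of the BSPDE
\begin{equation}\label{eq}
-du=\big[\dv\cA(t,x,u,\nabla u,v)+\cB(t,x,u,\nabla u,v)\big]\,dt-v\cdot dW_t
\quad\text{in }Q.
\end{equation}
The main example is the equation of Qiu and Tang \cite{QT}, in which
\begin{equation}\label{QTform}
\cA=a\nabla u+\sigma v+f(t,x,u,\nabla u,v),\qquad
\cB=b\cdot\nabla u+cu+\varsigma\cdot v+g(t,x,u,\nabla u,v).
\end{equation}
All coefficients are random and measurable, the pair $(a,\sigma)$ is bounded and
super-parabolic, $f$ and $g$ are Lipschitz in the unknowns, and $b,c,\varsigma$
may be unbounded.

Such equations occur as adjoint equations in control with partial observation
\cite{Ben} and as Bellman equations in control with random coefficients
\cite{Peng}. For deterministic parabolic equations in divergence form,
measurability of the coefficients suffices for boundedness, Harnack inequalities
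and H\"older continuity of solutions \cite{Moser,AS,LSU}. Qiu and Tang carried the
first of these properties over to BSPDEs. We recall their two results, numbered as
in the arXiv version of \cite{QT}. The norms and the cylinders $Q_r$ are defined
in Section 2, $\fa^+$ and $\fa$ are norms of the free terms, and $\gamma>0$.

\begin{thm}[{\cite[Theorem 5.1]{QT}}]\label{QT1}
Suppose that $c$ is bounded above and that $u\le k$ on the parabolic boundary of
$Q$, where $k\ge0$. Then $u\le C(k+\fa^++\|u^+\|_{2;Q})$ a.e.\ in
$\Omega\times Q$.
\end{thm}

\begin{thm}[{\cite[Proposition 5.6 and Theorem 5.8]{QT}}]\label{QT2}
If $Q_r\subset Q$ and $r<1$, then
$|u|\le C(r^{-(n+2)/2}\|u\|_{2;Q_r}+r^\gamma\fa)$ a.e.\ in
$\Omega\times Q_{r/2}$.
\end{thm}

H\"older continuity is named in \cite{QT} as an expected application of these
bounds. Fu, Horst and Qiu \cite{FHQ} extended the bounds to reflected equations
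and unbounded domains. The H\"older estimates for BSPDEs that we know of are of
Schauder type \cite{TW,LTY}. The most recent, due to Li, Tang and Ye \cite{LTY},
is a $C^{2+\alpha}_x$ bound, uniform in $(\omega,t)$, for equations in
non-divergence form with $a\in C^\alpha_x$ and $\sigma\in C^{1+\alpha}_x$. For
\emph{forward} equations with measurable leading coefficient, H\"older continuity
is known without gradient noise \cite{HWW} and with smooth gradient noise
\cite{ASV}. For measurable gradient noise, Dareiotis and Gerencs\'er \cite{DG}
proved a weak Harnack inequality in probability and almost sure continuity at each
fixed point. To our knowledge, no strong maximum principle, Harnack inequality or
continuity estimate was known for \eqref{eq}--\eqref{QTform} with measurable $a$
and $\sigma\ne0$, apart from cases that reduce to a deterministic equation.

We prove the following.
\begin{enumerate}
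\item[(i)] With no assumption beyond those of \cite{QT}, and without the upper
bound on $c$, the conclusion of Theorem \ref{QT1} improves to
$u\le k+C(k+\fa^+)\dist_{\rm p}^{\alpha_0}$, where $\dist_{\rm p}$ is the distance
to the parabolic boundary (Theorem \ref{global}). The strong maximum and
comparison principles hold in the same generality (Theorem \ref{strong}).
\item[(ii)] Suppose that, up to a divergence-free field, $\sigma$ has a spatial
modulus of continuity $\eta$ with
\begin{equation}\label{dini}
\int_0^1\eta(r)^2\,\frac{dr}r<\infty .
\end{equation}
If $f$ depends on $v$, this dependence is subject to the same condition; see
(H3). Then nonnegative solutions satisfy a weak Harnack inequality (Theorem
\ref{harnack}), and the right side in Theorem \ref{QT2} controls a spatial modulus
of continuity of $u$ (Theorem \ref{cont}). The modulus is of H\"older type when
$\eta$ is.
\item[(iii)] Both assertions of (ii) fail for every concave modulus $\eta$ that
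violates \eqref{dini}, even if $n=m=1$, $a=1$, and $\sigma$ is small and
deterministic (Theorem \ref{sharp}).
\end{enumerate}
The main results are (ii) and (iii). Together they identify the moduli of
continuity of $\sigma$ for which local boundedness improves to continuity. We do
not treat the obstacles and unbounded domains of \cite{FHQ}.

The classical proof of continuity meets two obstructions. First, when $\sigma=0$
and there are no lower order terms, every bounded martingale is a solution. So the
oscillation of $u$ over $\Omega\times Q_r$ obeys no decay estimate. We measure
instead the distance from $u$ to the martingales that do not depend on $x$.
Second, the norms of \cite{QT} contain a supremum over $\Omega$, which loses
information that holds only with positive probability. For the weak Harnack
inequality we therefore replace De Giorgi's iteration by It\^o's formula for a
localized version of $\log\|1/u(t)\|_{L^{q(t)}}$. The exponent $q(t)$ starts at
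$+\infty$ and decreases through zero. Parabolicity requires
$1/q(t)\gtrsim\eta(\sqrt t)^2$, and varying the exponent costs
$\int dt/(tq(t))$. This is the origin of \eqref{dini}.

Several tools are borrowed. De Giorgi's iteration in conditional norms is from
\cite{QT}, and the boundary argument in (i) is the classical one \cite{LSU}. The
logarithmic estimate is Moser's \cite{Moser}; it was combined with an exponential
martingale bound in \cite{DG}. Time-dependent exponents go back to Gross
\cite{Gross}, their use with exponential weights to Davies \cite{Davies}, and
exponents that cross zero to reverse hypercontractivity \cite{Borell,BGL}. A
spatially centered martingale integrand is also used by Delarue and Mou \cite{DM}.
Condition \eqref{dini} is familiar from the work of Fabes, Jerison and Kenig
\cite{FJK}, where it is the threshold for absolute continuity of elliptic measure.

Section 2 contains the notation and the hypotheses, and Section 3 the auxiliary
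lemmas. In Section 4 we prove (i) and then (ii). Section 5 gives the
counterexample.

\section{Preliminaries}

Let $(\cF_t)_{t\ge0}$ be the augmented natural filtration of $W$ on
$(\Omega,\cF,\bP)$. We write $E_t$ and $\bP_t$ for expectation and probability
conditional on $\cF_t$. Random fields are predictable, and the arguments
$(\omega,t,x)$ are often omitted. Suprema, infima and oscillations in $x$ are
essential ones, and an integral with no indicated variable is taken in $x$. Put
\[
Q_r=Q_r(t_0,x_0):=[t_0,t_0+r^2]\times B_r(x_0),\qquad
\dist_{\rm p}(t,x):=\min\{\sqrt{T-t},\ \dist(x,\partial\cO)\}.
\]
For a cylinder $\cC=[t_1,t_2]\times\Pi$ and $1\le p<\infty$, we use the norms of
\cite{QT}:
\[
\|h\|^p_{p;\cC}:=\sup_{t_1\le t\le t_2}\esssup_\Omega
E_t\int_t^{t_2}\!\!\int_\Pi|h|^p\,dx\,dt',\qquad
\|h\|^2_{\cV(\cC)}:=\esssup_{\omega,t}\|h(t)\|^2_{L^2(\Pi)}+\|\nabla h\|^2_{2;\cC}.
\]
The norm of $L^\infty(\Omega\times\cC)$ is denoted by $\|\cdot\|_{\infty;\cC}$.
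H\"older's inequality holds for these norms. If $h(t)\in H^1_0(\Pi)$ for a.e.\
$(\omega,t)$, then by \cite[Lemma 3.1]{QT}
\begin{equation}\label{embed}
\|h\|_{2(n+2)/n;\cC}\le C(n)\|h\|_{\cV(\cC)}.
\end{equation}

The coefficients $\cA\in\bR^n$ and $\cB\in\bR$ are random fields depending on
$(\xi,y,z)\in\bR\times\bR^n\times\bR^m$. Set
\[
f_0:=\cA(0,0,0),\qquad g_0:=\cB(0,0,0),\qquad \Sigma(z):=\cA(0,0,z)-f_0 .
\]
We fix $\nu>0$, $\Lambda\ge1$ and $p>n+2$. The following inequalities are required
for all values of the variables.

\medskip\noindent
(H1) \emph{We have
$|\cA(\xi,y,z)-\cA(\xi',y',z')|\le\Lambda(|\xi-\xi'|+|y-y'|+|z-z'|)$ and}
\[
\big(\cA(\xi,y,z)-\cA(\xi,y',z')\big)\cdot(y-y')+\tfrac12|z-z'|^2
\ge\nu\big(|y-y'|^2+|z-z'|^2\big).
\]

\noindent
(H2) \emph{The norms $\|f_0\|_{p;Q}$ and $\|g_0\|_{p/2;Q}$ are finite, and there
is a random field $\fb\ge1$ with $\|\fb\|_{p;Q}\le\Lambda$ such that}
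\[
|\cB(\xi,y,z)-\cB(\xi',y',z')|\le\fb^2|\xi-\xi'|+\fb\,(|y-y'|+|z-z'|).
\]

A \emph{modulus} is a continuous, concave, nondecreasing function $\eta$ on
$[0,1]$ with $\eta(0)=0$. The next hypothesis is assumed only in Section 4.2.

\medskip\noindent
(H3) \emph{There is a modulus $\eta$ satisfying \eqref{dini} such that, for every
ball $B\subset\cO$, every $\varphi\in C_c^\infty(B)$ and every $\rho\in(0,1]$,}
\begin{equation}\label{H3}
\Big|\int\Sigma(z)\cdot\nabla\varphi\Big|
\le|z|\,\eta(\rho)\int\big(|\nabla\varphi|+\rho^{-1}|\varphi|\big).
\end{equation}

By density, \eqref{H3} extends to compactly supported $\varphi\in W^{1,1}(B)$. We
write
\begin{gather*}
\gamma:=1-\frac{n+2}p,\qquad
D(r):=\Big(\int_0^r\eta(\rho)^2\frac{d\rho}\rho\Big)^{1/2},\\
\fa:=\|f_0\|_{p;Q}+\|g_0\|_{p/2;Q},\qquad
\fa^\pm:=\|f_0\|_{p;Q}+\|g_0^\pm\|_{p/2;Q}.
\end{gather*}

\begin{rmk}\label{compare}
Assumptions $(\cA1)$--$(\cA3)$ of \cite{QT} imply (H1) and (H2). In the notation
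of that paper, choose $\theta>\varrho'$ with $\lambda-\kappa-\beta\theta>0$.
Young's inequality gives (H1) with
$2\nu=\min\{\lambda-\kappa-\beta\theta,\,1-\varrho^{-1}-\theta^{-1}\}$. If
$p_*,q_*$ are the exponents in $(\cA3)$, then (H2) holds with
$\fb=1+L+|b|+|\varsigma|+|c|^{1/2}$ and
$p=\min\{2q_*,\,2p_*(n+2)/(p_*+n+2)\}>n+2$. Our $\fa$ and $\fa^+$ are bounded by
multiples of the corresponding norms in \cite{QT}.
\end{rmk}

\begin{rmk}\label{suff}
For \eqref{QTform} we have $\Sigma(z)=\sigma z+f(0,0,z)-f(0,0,0)$, so (H3) puts no
restriction on $a,b,c,\varsigma$ or $g$. Inequality \eqref{H3} holds, with
$C(n)\eta$ in place of $\eta$, whenever $\Sigma=\Sigma_0+\Sigma_1$, where
$\dv_x\Sigma_0(z)=0$ in distributions and
\[
|\Sigma_1(x,z)-\Sigma_1(x',z)|\le|z|\,\eta(|x-x'|)\qquad\text{for }|x-x'|\le1.
\]
Indeed, extend $\Sigma_1$ from a closed ball containing the support of $\varphi$
by the nearest point projection, and mollify it at scale $\rho$. The result
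differs from $\Sigma_1$ by at most $|z|\eta(\rho)$, and its divergence is at most
$C(n)|z|\eta(\rho)/\rho$.
\end{rmk}

\begin{defn}
An \emph{It\^o field} on $\cC=[t_1,t_2]\times\Pi$ is an adapted process $u$ with
continuous paths in $L^2(\Pi)$ such that
\begin{equation}\label{field}
-du=(\dv A+H)\,dt-v\cdot dW
\end{equation}
when tested against $C_c^\infty(\Pi)$, where
$u,\nabla u,A,v\in L^2(\Omega\times\cC)$ and $H\in L^1(\Omega\times\cC)$. A
\emph{weak solution} of \eqref{eq} is a pair $(u,v)$ with
$\|u\|_{\cV(Q)}+\|v\|_{2;Q}<\infty$ such that $u$ is an It\^o field on $Q$ with
$A=\cA(u,\nabla u,v)$ and $H=\cB(u,\nabla u,v)$.
\end{defn}

This is the class $\cV_{2,0}(Q)\times\mathcal M^2(Q)$ of \cite{QT}; it carries no
boundary condition. We say that $u\le k$ on $\partial_{\rm p}Q$ if $u(T)\le k$ and
$(u(t)-k)^+\in H^1_0(\cO)$ for a.e.\ $(\omega,t)$. Since the paths of $u$ are
continuous, a bound on $u$ that holds a.e.\ in $\Omega\times\cC$ holds almost
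surely at every time, for a.e.\ $x$.

\section{Auxiliary results}

Unless stated otherwise, constants $C$ depend only on $n,p,\nu,\Lambda$. We begin
with a standard It\^o formula; compare \cite[Lemma 3.3]{QT}.

\begin{lem}\label{ito}
Let $u$ be an It\^o field as in \eqref{field}, and let $q$ be a deterministic
Lipschitz function of $t$. Let $\Phi(q,x,\xi)$ be a $C^1$ function that vanishes
for $x$ outside a compact subset of $\Pi$. Suppose that $\Phi_q/(1+|\xi|)$,
$\Phi_\xi$, $\Phi_{\xi\xi}$ and $\nabla_x\Phi_\xi$ are bounded and continuous.
Then, with $\Phi$ and its derivatives evaluated at $(q(t),x,u(t,x))$,
\[
d\int\Phi=\int\Big(q'\Phi_q+A\cdot(\nabla_x\Phi_\xi+\Phi_{\xi\xi}\nabla u)
+\tfrac12\Phi_{\xi\xi}|v|^2-\Phi_\xi H\Big)\,dt+\Big(\int\Phi_\xi v\Big)\cdot dW.
\]
\end{lem}

\begin{proof}
Mollify \eqref{field} in $x$, apply the scalar It\^o formula at each $x$,
integrate in $x$, and integrate the divergence term by parts. On the support of
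$\Phi$, the mollifications of $u,\nabla u,A,v$ converge in $L^2$ and those of $H$
converge in $L^1$. The factors $\Phi_\xi,\Phi_{\xi\xi},\nabla_x\Phi_\xi$ converge
boundedly in measure, and $\Phi_q$ converges in $L^1$. So every term converges in
probability at each fixed time. Both sides of the limit are continuous in time.
\end{proof}

The next lemma is the De Giorgi estimate of \cite{QT}, in a form that also applies
at the boundary. Write $u_k:=(u-k)^+$.

\begin{lem}\label{dg}
Assume {\rm(H1)} and {\rm(H2)}. Let $(u,v)$ be a weak solution, $t_0\in[0,T)$,
$0<r\le1$ and $k\in\bR$. Suppose that either $Q_r\subset Q$, or $u\le k$ on
$\partial_{\rm p}Q$. In the second case extend $u_l$, $l\ge k$, by zero outside
$Q$. Then
\begin{equation}\label{dgest}
r^{-n/2}\|\nabla u_k\|_{2;Q_{r/2}}+\|u_k\|_{\infty;Q_{r/2}}
\le C\big(r^{-(n+2)/2}\|u_k\|_{2;Q_r}+r^\gamma(|k|+\fa^+)\big).
\end{equation}
\end{lem}

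\begin{proof}
\textbf{Step 1.} Let $l\ge k$ and $\cC=Q_\rho$ with $\rho\le r$. Let
$0\le\zeta\le1$ be smooth, vanishing near the lateral boundary of $\cC$ and at its
final time. In the second case we also allow $\cC=[t,T]\times\cO$ with
$\zeta\equiv1$. We claim that
\begin{equation}\label{energy}
\|\zeta u_l\|^2_{\cV(\cC)}\le
C\big(1+\|\nabla\zeta\|_\infty^2+\|\partial_t\zeta\|_\infty\big)\|u_l\|^2_{2;\cC}
+C(|l|+\fa^+)^2\|1_{\{u_l>0\}}\|_{1;\cC}^{1-2/p}.
\end{equation}
Apply Lemma \ref{ito} to $\zeta^2\phi(u-l)$, where $\phi=0$ on $(-\infty,0]$ and
$\phi''\in C_c(0,\infty)$ takes values in $[0,1]$. In the second case, first
insert cut-offs $\chi_j\in C_c^\infty(\cO)$ that equal $1$ on sets exhausting
$\cO$ and satisfy $|\nabla\chi_j|\le C/\dist(\cdot,\partial\cO)$. The extra term
tends to zero, because $u_l/\dist(\cdot,\partial\cO)\in L^2$ by Hardy's
inequality. Now let $\phi''\uparrow1_{(0,\infty)}$. Since $\zeta^2u_l\cB$ is
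integrable by (H2) and \eqref{embed}, we get
\[
\tfrac12\int\zeta^2u_l^2(t)
+E_t\iint_{\{u_l>0\}}\zeta^2\big(\cA\cdot\nabla u+\tfrac12|v|^2\big)
=E_t\iint\big(\zeta^2u_l\cB-2\zeta u_l\cA\cdot\nabla\zeta
-\zeta\partial_t\zeta\,u_l^2\big),
\]
where the double integrals are over the part of $\cC$ after time $t$.

Take any $a_0>|l|+\fa^+$ and put $h:=\fb+|f_0|/a_0+(g_0^+/a_0)^{1/2}$, so that
$\|h\|_{p;Q}\le\Lambda+2$. With $Z^2:=|\nabla u|^2+|v|^2$, on $\{u_l>0\}$ we have
\begin{gather*}
\cA\cdot\nabla u+\tfrac12|v|^2\ge\tfrac\nu2Z^2-Ch^2(u_l+a_0)^2,\\
|\cA|\le CZ+Ch(u_l+a_0),\qquad \cB\le2hZ+h^2(u_l+a_0).
\end{gather*}
By Young's inequality, $\|\zeta u_l\|^2_{\cV(\cC)}$ is at most the first term on
the right of \eqref{energy} plus
$C\|h\zeta u_l\|_{2;\cC}^2+Ca_0^2\|h1_{\{u_l>0\}}\|^2_{2;\cC}$. As
$2p/(p-2)<2(n+2)/n$, interpolation and \eqref{embed} give
\[
\|h\zeta u_l\|_{2;\cC}\le C\|\zeta u_l\|_{2p/(p-2);\cC}
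\le\eps\|\zeta u_l\|_{\cV(\cC)}+C_\eps\|u_l\|_{2;\cC}.
\]
Take $\eps$ small, use H\"older's inequality for $h1_{\{u_l>0\}}$, and let
$a_0\downarrow|l|+\fa^+$. This proves \eqref{energy}. The gradient bound in
\eqref{dgest} is the case $l=k$.

\textbf{Step 2.} Let $\lambda>r^\gamma(|k|+\fa^+)$, and put
\[
l_j:=k+\lambda(1-2^{-j}),\qquad r_j:=\tfrac r2(1+2^{-j}),\qquad
y_j:=\lambda^{-2}r^{-n-2}\|u_{l_j}\|^2_{2;Q_{r_j}}.
\]
Then $m_j:=r^{-n-2}\|1_{\{u_{l_{j+1}}>0\}}\|_{1;Q_{r_j}}\le4^{j+1}y_j$. Use
H\"older's inequality, \eqref{embed} and \eqref{energy} on $Q_{r_j}$, with
$\zeta=1$ on $Q_{r_{j+1}}$. If $y_0\le1$, this gives
\[
y_{j+1}\le Cm_j^{2/(n+2)}\big(4^jy_j+m_j^{1-2/p}\big)
\le C16^jy_j^{1+2/(n+2)-2/p}.
\]
The exponent exceeds $1$, so $y_j\to0$ when $y_0$ is less than a small constant
$c$. Hence $u_k\le\lambda$ on $Q_{r/2}$ as soon as also
$\lambda>c^{-1/2}r^{-(n+2)/2}\|u_k\|_{2;Q_r}$.
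\end{proof}

In particular, $u$ is bounded on $\Omega\times Q_r$ if $Q_{2r}\subset Q$ and
$r\le1/2$. The following lemma allows us to use \eqref{H3} when $z$ is a function
of the solution.

\begin{lem}\label{slice}
Let $S:B_1\times[0,\infty)\to\bR^n$ be bounded, measurable in the first variable
and continuous in the second. Let $c_0\ge0$ and $\rho>0$, and suppose that
$|\int S(x,\xi)\cdot\nabla\varphi|\le c_0\int(|\nabla\varphi|+|\varphi|/\rho)$
for all $\xi\ge0$ and $\varphi\in C_c^\infty(B_1)$. If $0\le\chi\in C_c^1(B_1)$
and $0\le\phi\in H^1(B_1)\cap L^\infty(B_1)$, then
\[
\Big|\int S(x,\phi(x))\cdot\nabla(\chi\phi)\Big|
\le c_0\int\Big(\chi|\nabla\phi|+\phi|\nabla\chi|+\frac{\chi\phi}\rho\Big)
+2\|S\|_\infty\int\phi|\nabla\chi|.
\]
\end{lem}

\begin{proof}
For $\eps>0$ and $j\ge0$ let $\phi_j:=\min\{(\phi-j\eps)^+,\eps\}$. Then
$\sum_j\phi_j=\phi$ and $\sum_j|\nabla\phi_j|=|\nabla\phi|$. By dominated
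convergence, $\int\chi S(x,\phi)\cdot\nabla\phi$ is the limit as $\eps\to0$ of
\[
\sum_j\int\chi S(x,j\eps)\cdot\nabla\phi_j
=\sum_j\int S(x,j\eps)\cdot\nabla(\chi\phi_j)
-\sum_j\int\phi_jS(x,j\eps)\cdot\nabla\chi .
\]
Apply the hypothesis to each $\chi\phi_j$ and sum. The last sum and the remaining
term $\int\phi S(x,\phi)\cdot\nabla\chi$ are each bounded by
$\|S\|_\infty\int\phi|\nabla\chi|$.
\end{proof}

\begin{lem}\label{expo}
Let $dY=\cE\,dt+\theta\cdot dW$ on $[t_1,t_2]$, with $Y_{t_1}$ bounded, and let
$\tau'$ be a stopping time with values in $[t_1,t_2]$. Suppose that
$\cE_t\ge c|\theta_t|^2-\Xi_t-e(t)$ for a.e.\ $t<\tau'$. Here $e\ge0$ is
deterministic, and $\Xi\ge0$ is predictable with
$E_t\int_t^{t_2}\Xi\,dt'\le C_0$ for all $t$. Then for
$0<\lambda\le\min\{c,1/(4C_0)\}$,
\[
E_{t_1}e^{-\lambda Y_{\tau'}}
\le2\exp\Big(-\lambda Y_{t_1}+\lambda\int_{t_1}^{t_2}e\,dt\Big).
\]
\end{lem}

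\begin{proof}
Up to time $\tau'$, the process
$\exp(-2\lambda Y_t-2\lambda\int_{t_1}^t(\Xi+e)\,dt')$ is a positive local
supermartingale, hence a supermartingale. Successive conditioning (Khasminskii's
argument) gives $E_{t_1}(\int_{t_1}^{t_2}\Xi\,dt)^j\le j!\,C_0^j$. Therefore
$E_{t_1}\exp(2\lambda\int_{t_1}^{t_2}\Xi\,dt)\le2$, and the Cauchy--Schwarz
inequality gives the result.
\end{proof}

For a probability density $\psi$ with $\sqrt\psi\in H^1(\bR^n)$, let
$I(\psi):=4\int|\nabla\sqrt\psi|^2=\int|\nabla\psi|^2/\psi$. Let
$\zeta_*(x):=c_n(\frac34-|x|^2)^+$, with $c_n>0$ chosen so that
$\int\zeta_*^2=1$.

\begin{lem}\label{ineq}
{\rm(a)} We have $\int\psi\log\psi\le\frac n2\log I(\psi)$ and
$\|\psi\|_{L^{p/(p-2)}}\le CI(\psi)^{n/p}$.

{\rm(b)} If $\phi\in H^1(B_1)\cap L^\infty(B_1)$ and $\int\phi^2\zeta_*^2=1$, then
\[
\int\zeta_*^2\phi^2\log\phi^2\le C\int\zeta_*^2|\nabla\phi|^2,\qquad
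\int\phi^2|\nabla\zeta_*|^2\le C+C\int\zeta_*^2|\nabla\phi|^2 .
\]
\end{lem}

\begin{proof}
Part (a) follows from Stam's inequality
$\int\psi\log\psi\le\frac n2\log(I(\psi)/(2\pi en))$ \cite{Stam} and the
Gagliardo--Nirenberg inequality for $\sqrt\psi$. A probability measure
$e^{-V}dx$ on an open convex set with $\nabla^2V\ge\mathrm{Id}$ satisfies the
logarithmic Sobolev inequality with a universal constant \cite{BE,BL}. This
applies to $V=-2\log\zeta_*$ on $B:=B_{\sqrt3/2}$ and gives the first inequality
of (b). For the second, put $\varpi:=\frac34-|x|^2$. Since
$\dv(x\varpi)=(n+2)\varpi-\frac32$,
\[
\tfrac32\int_B\phi^2=(n+2)\int_B\varpi\phi^2+2\int_B\varpi\phi\,x\cdot\nabla\phi
\le C\|\phi\|_{L^2(B)}\big(1+\|\zeta_*\nabla\phi\|_{L^2}\big).
\]
Finally, $|\nabla\zeta_*|\le C1_B$.
\end{proof}

\section{The maximum principles}

\subsection{The global case}

By Remark \ref{compare}, the following theorem contains Theorem \ref{QT1}.

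\begin{thm}\label{global}
Assume {\rm(H1)} and {\rm(H2)}. Let $(u,v)$ be a weak solution with $u\le k$ on
$\partial_{\rm p}Q$, where $k\ge0$. Then
\[
u(t,x)\le k+C(k+\fa^+)\dist_{\rm p}(t,x)^{\alpha_0}
\quad\text{a.e.\ in }\Omega\times Q,
\]
where $\alpha_0>0$ and $C$ depend only on $n,p,\nu,\Lambda,T$ and $\cO$.
\end{thm}

\begin{proof}
Put $a_0:=k+\fa^+$. In this proof constants may depend on $T$ and $\cO$.

\textbf{Step 1.} Let $y(t):=\|u_k\|^2_{\cV([t,T]\times\cO)}$. Inequality
\eqref{energy} with $\zeta\equiv1$ gives $y(t)\le C\int_t^Ty\,dt'+Ca_0^2$, so
$y(0)\le Ca_0^2$ by Gronwall's lemma. Then \eqref{dgest} with $r=1$ gives
$\|u_k\|_{\infty;Q}\le Ca_0$. If $0<T-t_0\le1$, take $r=(T-t_0)^{1/4}$. Since
$u_k$ vanishes after time $T$, we have
$r^{-(n+2)/2}\|u_k\|_{2;Q_r}\le Ca_0r$, and \eqref{dgest} yields
$u_k(t_0)\le Ca_0(T-t_0)^{\gamma/4}$.

\textbf{Step 2.} Let $x_0\in\partial\cO$, $t_0\in[0,T)$, $r\le1$ and
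$S=S(r):=\|u_k\|_{\infty;Q_r}$. Let $N$ be an integer to be chosen, and suppose
that $S>N2^Nr^\gamma a_0$. For $0\le j\le N$ put $k_j:=k+S(1-2^{-j})$. Then
$k_j+\fa^+\le Ca_0$ and $u_{k_j}\le2^{-j}S$ in $Q_r$, so \eqref{dgest} gives
\[
\|\nabla u_{k_j}\|_{2;Q_{r/2}}\le Cr^{n/2}2^{-j}S .
\]
Fix $t\in[t_0,t_0+r^2/4]$ and set
\[
m_j:=r^{-n-2}E_t\big|\{u_{k_j}>0\}\cap([t,t_0+r^2/4]\times B_{r/2})\big|.
\]
Since $\cO$ is Lipschitz, $u_{k_j}-u_{k_{j+1}}$ vanishes on a fixed proportion of
$B_{r/2}(x_0)$. Apply the $L^1$ Poincar\'e inequality to this function at each
time, and then the Cauchy--Schwarz inequality:
\[
2^{-j-1}S\,r^{n+2}m_{j+1}
\le Cr\|\nabla u_{k_j}\|_{2;Q_{r/2}}\big(r^{n+2}(m_j-m_{j+1})\big)^{1/2}.
\]
Thus $m_{j+1}^2\le C(m_j-m_{j+1})$. Summing in $j$ gives $m_N\le CN^{-1/2}$ a.s.,
for each $t$. Now \eqref{dgest} on $Q_{r/2}$, at the level $k_N$, gives
\[
\|u_{k_N}\|_{\infty;Q_{r/4}}\le C2^{-N}S\,(N^{-1/4}+N^{-1})\le2^{-N-1}S
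\]
for a fixed large $N$. Whether or not $S>N2^Nr^\gamma a_0$, it follows that
\[
S(r/4)\le(1-2^{-N-1})S(r)+N2^Nr^\gamma a_0 .
\]
Iteration gives $S(r)\le Ca_0r^{\alpha_0}$ for some $\alpha_0\in(0,\gamma/4]$.
Together with Step 1, this proves the theorem.
\end{proof}

\begin{thm}[Strong comparison principle]\label{strong}
Let $(\cA,\cB_1)$ and $(\cA,\cB_2)$ satisfy {\rm(H1)} and {\rm(H2)}, with
$\cB_1\le\cB_2$. Let $(u_1,v_1)$ and $(u_2,v_2)$ be corresponding weak solutions
with $u_1\le u_2$. Then, almost surely, the following holds for every
$t\in[0,T)$: if $u_1(t)=u_2(t)$ on a subset of $\cO$ of positive measure, then
$u_1(t')=u_2(t')$ a.e.\ in $\cO$ for all $t'\in[t,T]$.
\end{thm}

\begin{proof}
The difference $U:=u_2-u_1\ge0$ is an It\^o field with integrand $V:=v_2-v_1$.
With $Z^2:=|\nabla U|^2+|V|^2$, its data satisfy
\[
A\cdot\nabla U+\tfrac12|V|^2\ge\tfrac\nu2Z^2-CU^2,\qquad
|A|\le C(Z+U),\qquad H\ge-2\fb Z-\fb^2U .
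\]
For $L\ge1$ and $\xi\ge0$ let $\phi(\xi):=\log\frac{1+\xi}{e^{-L}+\xi}$. Then
\[
0\le\phi\le L,\qquad \phi'<0,\qquad (\phi')^2\le\phi'',\qquad \xi^2\phi''\le1 .
\]
Put $w_L:=\phi(U)/L$. At every time, $w_L\to1_{\{U=0\}}$ boundedly as
$L\to\infty$. For $\zeta\in C_c^\infty(\cO)$, Lemma \ref{ito} and Young's
inequality give
\begin{equation}\label{logineq}
d\int\zeta^2w_L\ge\frac1L\Big(\frac\nu4\int\zeta^2\phi''(U)Z^2
-C_\zeta\int\fb^2\Big)dt+dN_L,\qquad
dN_L:=\frac1L\Big(\int\zeta^2\phi'(U)V\Big)\cdot dW,
\end{equation}
where $N_L(0)=0$. Taking expectations, we find
$E\iint_Q\zeta^2\phi''(U)Z^2\le C_\zeta L$. Since $(\phi')^2\le\phi''$,
\[
E\iint_Q\zeta^2|\nabla w_L|^2+E\sup_t|N_L(t)|^2\le C_\zeta/L .
\]

This has two consequences. First, $\nabla1_{\{U(t)=0\}}=0$ for a.e.\
$(\omega,t)$. As $\cO$ is connected, for a.e.\ $(\omega,t)$ either $U(t)>0$ a.e.\
or $U(t)=0$ a.e. Second, along a subsequence $N_L\to0$ uniformly in $t$, almost
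surely. By \eqref{logineq}, the function $t\mapsto\int\zeta^21_{\{U(t)=0\}}$ is
almost surely nondecreasing on $[0,T]$. Letting $\zeta^2$ increase to $1$ along a
sequence, we see that so is $t\mapsto|\{U(t)=0\}|$. If this measure is positive at
some $t<T$, then $U(t')=0$ for a.e.\ $t'>t$, and by continuity for all
$t'\in[t,T]$.
\end{proof}

\begin{cor}[Strong maximum principle]
Assume {\rm(H1)} and {\rm(H2)}. Let $k$ be a constant with $\dv\cA(k,0,0)=0$ and
$\cB(k,0,0)\le0$, and let $(u,v)$ be a weak solution with $u\le k$. Almost surely,
for every $t<T$, either $u(t)<k$ a.e.\ in $\cO$, or $u\equiv k$ on
$[t,T]\times\cO$.
\end{cor}

\begin{proof}
Take $(u_2,v_2)=(k,0)$, $\cB_1=\cB$ and $\cB_2=\cB-\cB(k,0,0)$.
\end{proof}

\subsection{The local case}

Throughout this subsection (H1)--(H3) hold, $(u,v)$ is a weak solution, and
cylinders and balls are based at a fixed point $(t_0,x_0)$.

\begin{thm}[Weak Harnack inequality]\label{harnack}
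There are $s\in(0,1)$ and $C$, depending only on $n,p,\nu,\Lambda$ and $D(1)$,
with the following property. If $r\le1/2$, $Q_{2r}\subset Q$ and $u\ge0$ in $Q_r$,
then almost surely
\[
\Big(E_{t_0}\frac1{|B_{r/2}|}\int_{B_{r/2}}u(t_0+r^2,x)^s\,dx\Big)^{1/s}
\le C\Big(\inf_{B_{r/2}}u(t_0,\cdot)+r^\gamma\fa^-\Big).
\]
\end{thm}

\begin{thm}[Continuity]\label{cont}
There are $\alpha\in(0,1)$ and $C$, depending only on $n,p,\nu,\Lambda$, with the
following property. Let $0<r\le R\le1/2$ and $Q_{2R}\subset Q$. Then almost
surely, for all $t\in[t_0,t_0+r^2]$,
\[
\osc_{B_r}u(t,\cdot)\le C\big(R^{-(n+2)/2}\|u\|_{2;Q_{2R}}+R^\gamma\fa\big)
\Big[\Big(\frac rR\Big)^\alpha
+\sup_{r\le\rho\le R}\Big(\frac r\rho\Big)^\alpha D(\rho)\Big].
\]
Consequently, almost surely, $u(t,\cdot)$ has a continuous version in $\cO$ for
every $t\in[0,T)$. If $\eta(r)=O(r^\vartheta)$ for some $\vartheta>0$, this
version is locally H\"older continuous with exponent $\min\{\alpha,\vartheta\}$.
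\end{thm}

Both theorems follow from a weak Harnack inequality for the difference between $u$
and a martingale.

\begin{prop}\label{key}
Let $r\le1/2$ and $Q_{2r}\subset Q$. Let $M$ be a real martingale on
$[t_0,t_0+r^2]$ such that $|M|\le K$ for a constant $K$, and $u\ge M$ in $Q_r$.
Let $\kappa\in[r^\gamma,1]$ and $\Theta\ge1$ satisfy $D(r)^2\le\Theta\kappa^2$.
Then for each $t\in[t_0,t_0+r^2/2]$, almost surely,
\[
\Big(E_t\frac1{|B_{r/2}|}\int_{B_{r/2}}(u-M)^s(t_0+r^2,x)\,dx\Big)^{1/s}
\le C\Big(\inf_{B_{r/2}}(u-M)(t,\cdot)+\kappa K+r^\gamma\fa^-\Big),
\]
where $s\in(0,1/2]$ and $C\ge1$ depend only on $n,p,\nu,\Lambda$ and $\Theta$.
\end{prop}

\begin{proof}
In this proof constants may depend on $\Theta$.

\textbf{Step 1. Scaling.} Write $dM=\mu\cdot dW$, so that
$E_t\int_t^{t_0+r^2}|\mu|^2dt'\le K^2$. Fix a number $k>\kappa K+r^\gamma\fa^-$.
On $[0,1]\times B_1(0)$ define
\begin{gather*}
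U:=1+\frac{u-M}k,\qquad V:=\frac rk(v-\mu),\qquad \hat\mu:=\frac rk\mu,\\
\hat A(y,z):=\frac rk\Big[\cA\Big(0,\frac kry,\frac krz\Big)-f_0\Big],\qquad
h:=r\Big[\frac{\Lambda+\fb}\kappa+\frac{|f_0|}k+\Big(\frac{g_0^-}k\Big)^{1/2}\Big],
\end{gather*}
with the right sides evaluated at $(t_0+r^2t,x_0+rx)$. We keep the symbols $W$,
$E_t$ and $\bP_t$ after rescaling the Brownian motion and the filtration. By Lemma
\ref{dg}, $U$ is a bounded It\^o field. It satisfies $U\ge1$ and
\[
-dU=\big[\dv\big(\hat A(\nabla U,V+\hat\mu)+F\big)+H\big]dt-V\cdot dW,
\]
where $|F|\le\frac rk(|f_0|+\Lambda|u|)$ and $H=\frac{r^2}k\cB$. Since
$|u|/k\le U-1+1/\kappa\le U/\kappa$, we have, with $\fm:=\kappa|\hat\mu|$,
\begin{equation}\label{lower}
|F|\le hU,\qquad H\ge-h(|\nabla U|+|V|+\fm)-h^2U .
\end{equation}
The choices of $k$ and $\kappa$ give $E_t\int_t^1\fm^2dt'\le1$ and
$\|h\|_{p;[0,1]\times B_1}\le C$. Thus
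\begin{equation}\label{Xi}
\Xi_t:=\fm_t^2+\|h(t)\|^p_{L^p(B_1)}\quad\text{satisfies}\quad
E_t\int_t^1\Xi\,dt'\le C .
\end{equation}
The function $\hat A$ satisfies (H1). The function $\hat\Sigma:=\hat A(0,\cdot)$
satisfies \eqref{H3} in $B_1$ with the modulus $\kappa\hat\eta$, where
$\hat\eta(\rho):=\eta(r\rho)/\kappa$. We have
$\int_0^1\hat\eta^2\,d\rho/\rho\le\Theta$, and so $\hat\eta^2\le2\Theta$ by
concavity.

Translate time so that the time $t$ in the statement becomes $0$. The final time
becomes some $T_1\in[1/2,1]$. We shall prove that
\begin{equation}\label{goal}
E_0\int_{B_{1/2}}U(T_1)^s\le C\quad\text{a.s.\ on }
\Gamma:=\Big\{\inf_{B_{1/2}}U(0)\le2\Big\}.
\end{equation}
The proposition follows by applying \eqref{goal} to all rational
$k>\kappa K+r^\gamma\fa^-$.

\textbf{Step 2. The functional and its drift.} Put $w:=-\log U\le0$ and
$z:=-V/U$. Let $\zeta\ge0$ be a nonzero Lipschitz function with
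$\zeta^2\in C_c^1(B_1)$. Let $\Psi(x)$ be smooth, and let $q(t)\ne0$ be
deterministic and locally Lipschitz. Define
\begin{equation}\label{defY}
X:=\int\zeta^2e^{q(w-\Psi)},\qquad Y:=\frac1q\log X,\qquad
\psi:=\frac{\zeta^2e^{q(w-\Psi)}}X,\qquad \theta:=\int z\psi .
\end{equation}
Thus $\psi$ is a probability density in $x$. Apply Lemma \ref{ito} to
$\Phi=\zeta^2e^{-q\Psi}\xi^{-q}$, modified for $\xi$ outside the range of $U$. It
gives
\[
\frac{dX}X=\Big[q\,\cD+\frac{q^2}2\int|z|^2\psi+q'\int(w-\Psi)\psi\Big]dt
+q\,\theta\cdot dW,
\]
where
\[
\cD:=-\int\big(\hat A(\nabla U,V+\hat\mu)+F\big)\cdot\nabla\frac\psi U
+\int\Big(\frac HU+\frac12|z|^2\Big)\psi .
\]
Hence $dY=\cE\,dt+\theta\cdot dW$, with
\begin{equation}\label{drift}
\cE=\cD+\frac q2\int|z-\theta|^2\psi
+\frac{q'}{q^2}\int\psi\log\frac\psi{\zeta^2}.
\end{equation}

Write $I:=I(\psi)$, $N:=\max\{2,\frac{p+n}{p-n-2}\}$, and
\[
J:=\int(|\nabla w|^2+|z|^2)\psi\ \ge|\theta|^2,\qquad
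P:=-\frac1U\big[\hat A(-U\nabla w,\hat\mu-Uz)-\hat\Sigma(\hat\mu)\big].
\]
We claim that for all $\rho,\delta\in(0,1]$,
\begin{equation}\label{basic}
\cD\ge\int P\cdot\nabla\psi+\frac\nu2J
-C\Big[(\hat\eta(\rho)^2+\delta)I+\frac{\hat\eta(\rho)^2}{\rho^2}
+\delta^{-N}+\Xi\Big].
\end{equation}
Indeed, $\nabla(\psi/U)=(\nabla\psi+\psi\nabla w)/U$, so
\[
\cD=\int P\cdot\nabla\psi+\int\Big(P\cdot\nabla w+\frac12|z|^2\Big)\psi
-\int\big(\hat\Sigma(\hat\mu)+F\big)\cdot\nabla\frac\psi U+\int\frac HU\psi .
\]
The second term is at least $\nu J$, by (H1). Put $\bar h:=(\int h^2\psi)^{1/2}$.
From \eqref{H3}, \eqref{lower} and $U\ge1$ we get
\begin{gather*}
\Big|\int\hat\Sigma(\hat\mu)\cdot\nabla\frac\psi U\Big|
\le\fm\,\hat\eta(\rho)\big(I^{1/2}+J^{1/2}+\rho^{-1}\big),\\
\Big|\int F\cdot\nabla\frac\psi U\Big|\le\bar h\,(I^{1/2}+J^{1/2}),\qquad
\int\frac HU\psi\ge-\bar h\,(2J^{1/2}+\fm)-\bar h^2 .
\end{gather*}
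By Young's inequality, these three terms together cost at most
\[
\frac\nu2J+C\big[\fm^2+\hat\eta(\rho)^2(I+\rho^{-2})+\delta I
+\delta^{-1}\bar h^2\big].
\]
By Lemma \ref{ineq}(a) and Young's inequality with the weights $\frac np$,
$\frac2p$ and $\frac{p-n-2}p$,
\[
\delta^{-1}\bar h^2\le C(\delta I)^{n/p}\big(\|h\|^p_{L^p}\big)^{2/p}
\delta^{-1-n/p}\le C\big(\delta I+\|h\|^p_{L^p}+\delta^{-N}\big).
\]
This proves \eqref{basic}.

\textbf{Step 3. From $q=\infty$ to a small exponent.} Let $\ell\ge2$ and
$\tau:=\ell^{-2}$. Let $L\ge2$ be a large constant, to be fixed independently of
$\ell$. Until it is fixed, constants that depend on $L$ are written $C_L$. For
$0<t\le\tau$ put
\[
\delta(t):=(t/\tau)^{1/(2N)},\qquad
\beta(t):=L\big[\delta(t)+\hat\eta(\sqrt t)^2\big],\qquad q:=1/\beta .
\]
By concavity of $\hat\eta$, the function $\beta$ is locally Lipschitz, with
$0\le\beta'\le\beta/t$. Moreover,
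\begin{equation}\label{beta}
\beta(0+)=0,\qquad L\le\beta(\tau)\le C_L,\qquad
\int_0^\tau\beta\,\frac{dt}t\le L(2N+2\Theta).
\end{equation}
In \eqref{defY} take $\zeta\in C_c^\infty(B_{3/4})$ with $0\le\zeta\le1$ and
$\zeta=1$ on $B_{2/3}$. Take $\Psi\ge0$ with $\Psi=0$ on $B_{1/2}$, $\Psi=\ell$
outside $B_{2/3}$, and $|\nabla\Psi|\le C\ell$.

We estimate $\cE$ at times when $Y>-\ell$. At such times $X>e^{-q\ell}$. Since
$w\le0$,
\begin{equation}\label{outside}
e^{q(w-\Psi)}/X\le1\quad\text{outside }B_{2/3}.
\end{equation}
Factor $\psi=\chi\phi$, where $\chi:=\zeta^2e^{-q\Psi}$ and $\phi:=U^{-q}/X$. Then
$\nabla\psi=q\psi\nabla w+\phi\nabla\chi$. Set
\[
\tilde J:=\int(|\nabla w|^2+|z-\theta|^2)\psi,\qquad \cK:=1+q^2\ell^2,\qquad
\cI:=q^2\tilde J+\cK .
\]
Using \eqref{outside} on the support of $\nabla\zeta$, we obtain
\begin{equation}\label{fisher}
\int\frac{|\phi\nabla\chi|^2}\psi\le C\cK,\qquad I\le C\cI .
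\end{equation}

Split $P=\tilde P+S(x,U)$, where
\[
S(x,\xi):=-\frac1\xi\big[\hat\Sigma(x,\hat\mu-\xi\theta)
-\hat\Sigma(x,\hat\mu)\big]\qquad(\xi\ge1).
\]
Then $-U\tilde P=\hat A(-U\nabla w,\hat\mu-Uz)-\hat A(0,\hat\mu-U\theta)$, and
(H1) gives
\[
\tilde P\cdot\nabla w+\tfrac12|z-\theta|^2\ge\nu(|\nabla w|^2+|z-\theta|^2),
\qquad|\tilde P|\le\Lambda(|\nabla w|+|z-\theta|).
\]
Therefore
\begin{equation}\label{partA}
\int\tilde P\cdot\nabla\psi+\frac q2\int|z-\theta|^2\psi
\ge\nu q\tilde J-C(\tilde J\cK)^{1/2}\ge\frac\nu2\beta\cI-C\beta\cK .
\end{equation}

Next, $|S|\le\Lambda|\theta|$. The vectors $\theta$ and $\hat\mu$ do not depend on
$x$. So by \eqref{H3}, for each fixed $\xi\ge1$ the field $S(\cdot,\xi)$ satisfies
the inequality assumed in Lemma \ref{slice}, with
$c_0=\hat\eta(\rho)(|\theta|+2\fm)$. For fixed $(\omega,t)$, the values of $\phi$
lie in a compact subinterval of $(0,1/X]$, on which $U=(X\phi)^{-1/q}$ is a
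continuous function of $\phi$. Extend this function by constants and apply Lemma
\ref{slice}. With \eqref{fisher}, this gives
\begin{equation}\label{partB}
\begin{split}
\Big|\int S(x,U)\cdot\nabla\psi\Big|
&\le C\hat\eta(\rho)(|\theta|+\fm)(\cI^{1/2}+\rho^{-1})+C|\theta|\cK^{1/2}\\
&\le\frac\nu4|\theta|^2+C\big[\fm^2+\hat\eta(\rho)^2(\cI+\rho^{-2})+\cK\big].
\end{split}
\end{equation}

For the last term of \eqref{drift}, note that $q'/q^2=-\beta'$. By
\eqref{outside}, $\int\psi\log\zeta^{-2}\le\int\zeta^2\log\zeta^{-2}\le C$. Also
$\log I\le tI/L+\log(L/t)$. Lemma \ref{ineq}(a), together with
$\beta'\le\beta/t$ and $t\le1/4$, now gives
\begin{equation}\label{partC}
\beta'\int\psi\log\frac\psi{\zeta^2}\le\frac CL\beta\cI+C_L\beta'\log\frac1t .
\end{equation}

Choose $\rho=\sqrt t$ and $\delta=\delta(t)$ in \eqref{basic} and \eqref{partB}.
Then $\hat\eta(\rho)^2+\delta=\beta/L$ and $\delta^{-N}=(\tau/t)^{1/2}$. Since
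$q\le1/\delta$ and $N\ge2$, we also have $\cK\le2\ell^2(\tau/t)^{1/2}$. Inserting
\eqref{basic} and \eqref{partA}--\eqref{partC} into \eqref{drift}, we arrive at
\begin{equation}\label{phase1}
\cE\ge\frac\nu4|\theta|^2+\Big(\frac\nu2-\frac CL\Big)\beta\cI-C\,\Xi-C_L\,e(t)
\qquad\text{when }Y>-\ell,
\end{equation}
where
\[
e(t):=\ell^2\Big(\frac\tau t\Big)^{1/2}+\frac{\hat\eta(\sqrt t)^2}t
+\beta'(t)\log\frac1t .
\]
By \eqref{beta} and integration by parts,
\begin{equation}\label{cost}
\int_0^\tau e\,dt\le2+2\Theta+\beta(\tau)\log\frac1\tau
+\int_0^\tau\beta\,\frac{dt}t\le C_L\log\ell .
\end{equation}

\textbf{Step 4. Crossing $q=0$.} On $[\tau,T_1]$ let $q$ be affine, with
$q(\tau)=1/\beta(\tau)$ and $q(T_1)=-1/L$. Then $|q|\le1/L$ and $|q'|\le8/L$. In
\eqref{defY} take now $\zeta=\zeta_*$ and $\Psi=0$. Call the resulting process
$Y^*$, and its drift $\cE^*$. Lemma \ref{ineq}(b), applied to $(e^{qw}/X)^{1/2}$,
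gives
\[
I\le C(1+q^2J),\qquad 0\le\int\psi\log\frac\psi{\zeta_*^2}\le Cq^2J .
\]
By (H1), $|\int P\cdot\nabla\psi|\le C(JI)^{1/2}\le\frac\nu8J+CI$. Hence
\eqref{drift} and \eqref{basic}, with $\rho=\delta=1$, give
\begin{equation}\label{phase2}
\cE^*\ge\Big(\frac{3\nu}8-\frac CL\Big)J-C(1+\Xi).
\end{equation}
At the one time when $q=0$, set $Y^*:=\int w\zeta_*^2$. Since $w$ is bounded and
continuous in $L^2$, this makes $Y^*$ continuous. Moreover,
$|\cE^*|+|\theta|^2$ is bounded by a multiple, depending on $\|U\|_\infty$, of the
integrable process $1+|\hat\mu|^2+\int(|\nabla U|^2+|V|^2+|F|^2+|H|)$. So the
identity $dY^*=\cE^*dt+\theta\cdot dW$, which holds on each side of that time,
holds on all of $[\tau,T_1]$.

\textbf{Step 5. Conclusion.} Fix $L$ so large that the coefficient of $\beta\cI$
in \eqref{phase1} is nonnegative and that of $J$ in \eqref{phase2} is at least
$\nu/4$. By \eqref{Xi}, Lemma \ref{expo} applies to $Y$ and to $Y^*$, with a
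constant $\lambda\in(0,1]$ that does not depend on $\ell$.

For $0<\eps<\tau$, let $\tau':=\tau\wedge\inf\{t\ge\eps:Y_t\le-\ell\}$. If
$Y_\tau\le-\ell$, then $Y_{\tau'}\le-\ell$. So Lemma \ref{expo} and \eqref{cost}
give
\[
\bP_0(Y_\tau\le-\ell)\le2\ell^Ce^{-\lambda\ell}E_0e^{-\lambda Y_\eps}.
\]
For every real $l$,
\[
Y_\eps\ge l+\beta(\eps)\log\big|\{w(\eps)>l\}\cap B_{1/2}\big| .
\]
Hence $Y_\eps$ is bounded below uniformly in $\eps$ and $\omega$. Since
$w(\eps)\to w(0)$ in $L^2$ and $\beta(\eps)\to0$, the same inequality shows that
$\liminf_{\eps\to0}Y_\eps\ge\sup_{B_{1/2}}w(0)$. On $\Gamma$ this supremum is at
least $-\log2$. By Fatou's lemma,
\[
\bP_0(Y_\tau\le-\ell)\le4\ell^Ce^{-\lambda\ell}\quad\text{on }\Gamma .
\]

The cut-off of Step 3 is at most $C\zeta_*$, so $Y^*_\tau\ge Y_\tau-C$. The random
variable
\[
Z:=e^{-Y^*_{T_1}}=\Big(\int U(T_1)^{1/L}\zeta_*^2\Big)^L
\]
does not depend on $\ell$. Lemma \ref{expo} for $Y^*$ gives
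$E_\tau Z^\lambda\le Ce^{\lambda\ell}$ on $\{Y_\tau>-\ell\}$. Consequently, on
$\Gamma$ and for all integers $\ell\ge2$,
\[
\bP_0(Z\ge e^{2\ell})\le4\ell^Ce^{-\lambda\ell}+Ce^{-\lambda\ell}
\le Ce^{-\lambda\ell/2}.
\]
With $s:=\min\{\lambda/8,1/L\}$ it follows that $E_0Z^s\le C$ on $\Gamma$. By
Jensen's inequality $\int U(T_1)^s\zeta_*^2\le Z^s$, and \eqref{goal} is proved.
\end{proof}

\begin{proof}[Proof of Theorem \ref{harnack}]
Apply Proposition \ref{key} with $M=0$, $K=0$, $\kappa=1$ and $\Theta=1+D(1)^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cont}]
The pair $(-u,-v)$ solves an equation that satisfies (H1)--(H3) with the same
constants. Put $K:=\|u\|_{\infty;Q_R}+R^\gamma\fa$. By Lemma \ref{dg},
\[
K\le C\big(R^{-(n+2)/2}\|u\|_{2;Q_{2R}}+R^\gamma\fa\big),
\]
and we may assume $K>0$. For $r\le R$, let $\fo(r)$ be the infimum of the numbers
$\fo\ge0$ for which there is a real martingale $M$ on $[t_0,t_0+r^2]$ with
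\[
M\le u\le M+\fo\quad\text{a.e.\ in }\Omega\times Q_r .
\]
The function $\fo(\cdot)$ is nondecreasing and at most $2K$. Almost surely,
$\osc_{B_r}u(t)\le\fo(r)$ for all $t\in[t_0,t_0+r^2]$. Put
$\kappa(r):=D(r)+(r/R)^\gamma$. We claim that, for a constant $c_1\in(0,1/4]$,
\begin{equation}\label{decay}
\fo(r/2)\le(1-2c_1)\,\fo(r)+10K\kappa(r).
\end{equation}

This is trivial if $\kappa:=\kappa(r)>1$. Otherwise, take $\fo\in(\fo(r),3K)$ and
a corresponding martingale $M$. Both $|M|$ and $|M+\fo|$ are at most $4K$. The
martingale
\[
\pi_t:=E_t\frac1{|B_{r/2}|}\int_{B_{r/2}}\frac{u-M}{\fo}(t_0+r^2,x)\,dx
\]
takes values in $[0,1]$. Apply Proposition \ref{key}, with $\Theta=1$, to $u\ge M$
and to $-u\ge-M-\fo$. Since $\xi^s\ge\xi$ on $[0,1]$ and
$r^\gamma\fa\le K\kappa$, there is a constant $c\in(0,1]$ such that in $Q_{r/2}$
\[
u-M\ge c\,\fo\,\pi^{1/s}-5K\kappa,\qquad
M+\fo-u\ge c\,\fo\,(1-\pi)^{1/s}-5K\kappa .
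\]
The convex function $c\,\xi^{1/s}$ lies above its tangent $c_1+c_2(\xi-\frac12)$
at $\xi=\frac12$, where $c_1=c\,2^{-1/s}$. Hence the martingale
$M':=M+c_2\fo\,(\pi-\frac12)$ satisfies
\[
c_1\fo-5K\kappa\le u-M'\le(1-c_1)\fo+5K\kappa\quad\text{in }Q_{r/2}.
\]
Letting $\fo\downarrow\fo(r)$ proves \eqref{decay}.

Choose $\alpha\in(0,\gamma]$ with $1-2c_1\le4^{-\alpha}$, and let $r_j:=2^{-j}R$.
Since $\kappa(r_0)\ge1$, iteration of \eqref{decay} gives
\[
\fo(r_j)\le CK\sum_{i=0}^j4^{-\alpha(j-i)}\kappa(r_i)
\le CK\max_{0\le i\le j}2^{-\alpha(j-i)}\kappa(r_i).
\]
For $r_{j+1}<r\le r_j$ this is the asserted estimate, because
$(r/\rho)^\alpha(\rho/R)^\gamma\le(r/R)^\alpha$ for $\rho\le R$. The right side of
the estimate tends to zero with $r$, since $D(0+)=0$. It is
$O(r^{\min\{\alpha,\vartheta\}})$ if $\eta(r)=O(r^\vartheta)$. The last assertions
follow by using the estimate for all rational $t_0,x_0,r,R$.
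\end{proof}

For the Dirichlet problem, the $L^\infty$ bound of Theorem \ref{QT1} becomes a
H\"older bound up to the boundary.

\begin{cor}
Assume {\rm(H1)--(H3)} with $\eta(r)=\Lambda r^\vartheta$, $0<\vartheta\le1$, and
let $\pm u\le0$ on $\partial_{\rm p}Q$. Then almost surely
$\sup_{t\le T}\|u(t,\cdot)\|_{C^{\alpha_1}(\overline\cO)}\le C\fa$, where
$\alpha_1>0$ and $C$ depend only on $n,p,\nu,\Lambda,\vartheta,T$ and $\cO$.
\end{cor}

\begin{proof}
Theorem \ref{global} gives $|u|\le C\fa\dist_{\rm p}^{\alpha_0}$. Let
$x,x'\in\cO$ with $0<R:=|x-x'|^{1/2}\le1/4$. If $\dist_{\rm p}(t,x)\le3R$, then
$|u(t,x)|+|u(t,x')|\le C\fa R^{\alpha_0}$. Otherwise, Theorem \ref{cont} with
$r=2R^2$ gives $|u(t,x)-u(t,x')|\le C\fa(R^\alpha+R^\vartheta)$. Use this for
rational $t,x,x'$, and pass to all $t$ by continuity in $L^2$.
\end{proof}

\section{Sharpness of the square Dini condition}

Let $n=m=T=1$ and $\mathbb T:=\bR/2\pi\mathbb Z$. Consider
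\begin{equation}\label{ex}
-du=\partial_x\big(\partial_xu+\sigma(t,x)v\big)\,dt-v\,dW
\quad\text{on }[0,1]\times\mathbb T,\qquad u(1)=G,
\end{equation}
where $|\sigma|\le1$ and $G\in L^2(\Omega,\cF_1)$ does not depend on $x$. By the
standard $L^2$ theory (see, for example, \cite{DuMeng}), there is exactly one
It\^o field $u^G$ that solves \eqref{ex}. One may also see this directly. With
$\sigma v$ replaced by $\sigma\bar v$ for a given $\bar v\in L^2$, the equation is
solved by Fourier series and martingale representation, and the energy identity
shows that $\bar v\mapsto v$ is a contraction with constant $2^{-1/2}$.

The map $G\mapsto u^G$ is linear and preserves constants. It\^o's formula for
$u^2$ and $(u^-)^2$ shows that $\|u^G(0)\|_{L^2}^2\le2\pi EG^2$ and that the map
preserves order. If $0\le G\le1$, then $0\le u^G\le1$. In that case the
conditional energy identity shows that $u^G$ gives a weak solution, in the sense
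of Section 2, on every bounded interval $\cO$. Hypotheses (H1) and (H2) hold, as
do all the assumptions of \cite{QT}. The function $u^G(0,\cdot)$ is deterministic.

\begin{thm}\label{sharp}
Let $\eta$ be a modulus with $\int_0^1\eta(r)^2\,dr/r=\infty$, and let
$\eps\in(0,1]$. There are a deterministic $\sigma$ with
\[
|\sigma|\le\eps,\qquad|\sigma(t,x)-\sigma(t,x')|\le\eta(|x-x'|)\quad
\text{for }|x-x'|\le1,
\]
and an event $\Gamma\in\cF_1$, such that the solution of \eqref{ex} with
$G=1_\Gamma$ satisfies
\[
\essinf_{\Delta}u(0,\cdot)=0\quad\text{and}\quad\esssup_{\Delta}u(0,\cdot)=1
\qquad\text{for every nonempty open interval }\Delta .
\]
In particular, $u(0,\cdot)$ has no version that is continuous at even one point,
and the inequality of Theorem \ref{harnack} fails for every $s>0$ and every $C$.
\end{thm}

\begin{proof}
\textbf{Step 1. The coefficient.} Put $\eta_k:=c\,\eta(2^{-k})$, where
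$c\in(0,1/2]$ is so small that $\eta_0\le\eps$. Then $\sum_k\eta_k^2=\infty$.
Define
\[
\sigma(t,x):=\eta_k\sin(2^kx)\qquad\text{for }t\in I_k:=(4^{-k-1},4^{-k}],\quad
k\ge0,
\]
and $\sigma(0,\cdot):=0$. Since $\eta$ is concave and nondecreasing,
$\eta_k\min\{2,2^kr\}\le\eta(r)$ for $r\le1$. So $\sigma$ has the stated bounds.

\textbf{Step 2. Rare events with a large effect.} We show that for every open
interval $\Delta\ne\emptyset$ and every $\delta>0$, there is an event
$\Gamma'\in\cF_1$ with
\begin{equation}\label{rare}
\bP(\Gamma')<\delta,\qquad \esssup_\Delta u^{1_{\Gamma'}}(0,\cdot)>1-\delta .
\end{equation}
Choose $x_0\in\Delta$ and an integer $l\ge0$ with $2^lx_0\in2\pi\mathbb Z$. For
$N>l$ put
\[
S:=\sum_{k=l}^N\eta_k^2,\qquad \mu:=\sum_{k=l}^N\eta_k2^k1_{I_k},\qquad
M_t:=\int_0^t\mu\,dW .
\]
Then $\int_0^1\mu^2dt=\frac34S$. The solution of
$-\phi_t=\phi_{xx}+\mu\sigma_x$ with $\phi(1)=0$ is
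\[
\phi(t,x)=\sum_{k=l}^N\eta_k^2\,4^k\cos(2^kx)
\int_{I_k\cap[t,1]}e^{-4^k(t'-t)}\,dt'.
\]
Thus $\phi(0,x_0)=c_0S$, where $c_0:=e^{-1/4}-e^{-1}$. For $t\in I_j$ we have
$|\phi_x|\le\sum_{l\le k\le j\wedge N}\eta_k^22^k$. By Young's inequality for
convolutions,
\[
\int_0^1\|\phi_x(t)\|_\infty^2\,dt
\le\sum_j\Big(\sum_{l\le k\le j\wedge N}\eta_k^22^{k-j}\Big)^2
\le4\sum_{k=l}^N\eta_k^4\le4S .
\]
Let $\chi$ solve $-\chi_t=\chi_{xx}+2\phi_x(\phi_x+\sigma\mu)+\mu^2$ with
$\chi(1)=0$. It is a trigonometric polynomial in $x$. By the maximum principle for
the heat equation,
\[
\chi(0,x)\le\int_0^1\big(3\|\phi_x\|_\infty^2+2\mu^2\big)\,dt\le14S .
\]
Put $u_1:=M+\phi-c_0S$ and $u_2:=u_1^2+\chi$. It\^o's formula shows that
$(u_1,\mu)$ and $(u_2,2\mu u_1)$ solve \eqref{ex}, with the terminal values
$M_1-c_0S$ and $(M_1-c_0S)^2$ respectively.

Let $\Gamma':=\{M_1\ge c_0S/2\}$. By Chebyshev's inequality,
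$\bP(\Gamma')\le3/(c_0^2S)$. Since $1_{\Gamma'}\ge1-4(M_1-c_0S)^2/(c_0S)^2$,
comparison gives
\[
u^{1_{\Gamma'}}(0,x)\ge1-\frac{4u_2(0,x)}{(c_0S)^2}\qquad\text{for a.e.\ }x .
\]
The right side is continuous in $x$. At $x_0$ it is at least $1-56/(c_0^2S)$,
because $u_1(0,x_0)=0$. As $S\to\infty$ when $N\to\infty$, we obtain \eqref{rare}.

\textbf{Step 3. A category argument.} The set
$\mathcal X:=\{1_\Gamma:\Gamma\in\cF_1\}$ is closed in $L^2(\Omega)$, so it is a
complete metric space. For an interval $\Delta$ with rational endpoints and an
integer $j\ge1$, let
\[
\mathcal U_{\Delta,j}:=\Big\{G\in\mathcal X:\
\esssup_\Delta u^G(0,\cdot)>1-1/j\Big\}.
\]
This set is open, because $G\mapsto u^G(0)$ is continuous into $L^2$. It is also
dense. Indeed, let $G\in\mathcal X$, and take $\Gamma'$ from \eqref{rare} with
$\delta<1/j$. Then $G\vee1_{\Gamma'}$ is within $\sqrt\delta$ of $G$, and it
belongs to $\mathcal U_{\Delta,j}$ by comparison. The map $G\mapsto1-G$ is an
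isometry of $\mathcal X$. By Baire's theorem, there is $G=1_\Gamma$ such that $G$
and $1-G$ lie in every $\mathcal U_{\Delta,j}$. This proves the main assertion.

Suppose finally that the inequality of Theorem \ref{harnack} held for this
solution on some cylinder with $t_0=0$. Its right side is zero, so $u(r^2)=0$ on
$B_{r/2}$ almost surely. Theorem \ref{strong} would then give $G=0$, and so $u=0$.
This contradicts $\esssup u(0,\cdot)=1$.
\end{proof}

\begin{rmk}
The singular time can be placed inside the time interval: shift the example forward
in time and put $\sigma=0$ before it. Also, since $u$ has continuous paths in
$L^2$, a spatial modulus of continuity valid for a.e.\ $(\omega,t)$ would be valid
at every time. So under the assumptions of \cite{QT} alone there is no interior
estimate for $u$ in $L^\infty_{\omega,t}C^\alpha_x$, for any $\alpha>0$.
\end{rmk}

\end{document}
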